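# CHRONOTOPIC LYAPUNOV ANALYSIS OF SCALAR REACTION-DIFFUSION EQUATIONS: THE EXACT DISPERSION RELATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lepri, Politi and Torcini conjectured that the temporal and spatial Lyapunov spectra of a 1D extended system are derivatives of one function, the entropy potential, because the complex growth rates obey an analytic dispersion relation. We study both points for a scalar reaction-diffusion equation linearized about an arbitrary bounded, stationary, ergodic pattern. We prove that the potential exists, is convex and continuously differentiable, and gives the spectra in every tilted frame. The dispersion relation is that of a homogeneous medium plus an explicit transform of a positive measure. This measure is the defect in one of the two Cauchy-Riemann equations, and its total mass is exactly the spatial variance of the multipliers.

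## I. INTRODUCTION

In the chronotopic approach of Lepri, Politi and Torcini [1,2], a perturbation is labelled by two growth rates, $\mu$ in space and $\lambda$ in time. Fixing either one produces a Lyapunov spectrum for the other, with integrated densities $n_\lambda$ and $n_\mu$. Ref. [2] (LPT below) makes two conjectures. The first is that these densities are the partial derivatives of an *entropy potential*. The second, offered as the reason for the first, is that the four quantities are tied by an analytic dispersion relation even in aperiodic regimes. The evidence consists of solvable homogeneous cases, numerical tests [2,3] and a heuristic node-counting argument [4].

Rigorous counterparts exist for patterns with more symmetry. Time-independent multipliers lead to a Schrödinger operator, for which one has the Marchenko-Ostrovskii map [5], its ergodic version [6], and trace formulas for the $L^2$ norm of the potential [7]. For doubly periodic multipliers, Krichever described the Riemann surface of Bloch solutions [8]. Its lattice analogue is the Harnack curve of a periodic dimer model, whose Ronkin function plays the part of the entropy potential [9]. For patterns irregular in both directions, a Lyapunov distribution can be defined directly in infinite volume [10], and particular random media have been studied as systems of non-crossing polymers [11]. For a partial differential equation with a general pattern of this kind, we know of no earlier proof of the first conjecture and of no exact dispersion relation.

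We consider the scalar, possibly forced, equation

$$\partial_t y=F(y,x,t)+\partial_x^2y ,\tag{1}$$

whose infinitesimal perturbations satisfy

$$\partial_tu=\partial_x^2u+V(x,t)\,u ,\qquad V=\partial_yF .\tag{2}$$

Only the statistics of $V$ will matter. We assume that $V$ is real and measurable, that $|V|\le B$, and that its law $\mathbb P$ is invariant and ergodic under translations of the plane. No mixing or smoothness is required. Let $\bar V(t)$ be the spatial mean of $V$ at time $t$, taken as a mean-square limit, and put

$$\gamma=\mathbb EV,\qquad \sigma^2=\mathbb E(V-\bar V)^2 .\tag{3}$$

If the pattern is ergodic under spatial shifts alone, $\sigma^2$ is the ordinary variance.

Section II constructs the entropy potential, and Sec. III derives the dispersion relation and its sum rule. Tilted frames are treated in Sec. IV and further consequences in Sec. V. Section VI lists what remains open. Two technical proofs are placed in the Appendices.

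## II. ENTROPY POTENTIAL

For constant $V=\gamma$, the modes are $\exp(\tilde\mu x+\tilde\lambda t)$, with $\tilde\mu=\mu+i\kappa$, $\tilde\lambda=\lambda+i\omega$ and $\tilde\lambda=\gamma+\tilde\mu^2$. On a long ring, those with wavenumber in $[-\kappa,\kappa]$ have density $n=\kappa/\pi$. The sum of their exponents per unit length is

$$\Psi_0(\mu,n)=n(\gamma+\mu^2)-\pi^2n^3/3 .\tag{4}$$

We now construct the corresponding function for a general pattern.

### A. Definitions

An *approximating sequence* consists of patterns $V_N$, with $|V_N|\le B$ and periods $L,T\to\infty$ in space and time, such that a uniformly random translate of $V_N$ converges in law to $\mathbb P$ in $L^2_{\rm loc}$. By the ergodic theorem, periodized large squares of almost every sample form such a sequence. Taking Fejér means, we may also make each $V_N$ a trigonometric polynomial. Brackets $\langle\cdot\rangle$ denote averages over the torus.

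Let $M(\tilde\mu)$ be the time-$T$ propagator of $\partial_t\varphi=(\partial_x+\tilde\mu)^2\varphi+V_N\varphi$ on the ring of length $L$. It is trace class, and its eigenvalues $|w_1|\ge|w_2|\ge\dots$ depend only on $z=e^{\tilde\mu L}$. Put

$$\lambda_j=\frac{\log|w_j|}T,\qquad \Lambda_k=\sum_{j\le k}\lambda_j,\qquad P(z,w)=\det(1-M/w).\tag{5}$$

For real $\tilde\mu=\mu$, the $\lambda_j$ are the *temporal exponents*. For real $\lambda$, the *spatial exponents* are $\mu_i=L^{-1}\log|z_i|$, where the $z_i\neq0$ are the zeros of $P(\cdot,e^{\lambda T})$, counted with multiplicity. They are the growth rates in $x$ of solutions with $u(x,t+T)=e^{\lambda T}u(x,t)$.

**Theorem 1.** *There is a convex function $\Phi\in C^1(\mathbb R^2)$, determined by $\mathbb P$, with the following property. Set $(n_\mu,n_\lambda)=-\nabla\Phi$. Along every approximating sequence, for all real $\mu,\lambda$ and $\mu'<\mu''$,*

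$$L^{-1}\#\{j:\lambda_j(\mu)>\lambda\}\to n_\lambda(\mu,\lambda),\tag{6}$$

$$T^{-1}\#\{i:\mu'<\mu_i(\lambda)\le\mu''\}\to n_\mu(\mu',\lambda)-n_\mu(\mu'',\lambda).\tag{7}$$

*Equation (6) also holds with the singular values of $M$ in place of its eigenvalues.*

The sign of $\Phi$ is opposite to that in LPT, so as to make it convex. No relation between $L$ and $T$ is imposed, so the customary order of limits is included. Indeed, suppose that longer and longer rings carry patterns, stationary and ergodic in time, whose statistics tend to $\mathbb P$. On each ring the singular-value exponents converge to the Lyapunov exponents as $T\to\infty$. A diagonal argument then gives (6) for the true Lyapunov spectra.

### B. Existence

Consider $k$ Brownian paths $X_i$ on the ring, each with generator $\partial_x^2$. Kill them when two meet, and give them the weight

$$\exp\sum_i\Big\{\int_0^TV_N(X_i,t)\,dt-\mu[X_i(T)-X_i(0)]\Big\}.$$

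Let $A_k(\mu)$ be the resulting positive operator on unordered configurations, and let $e^{T\Lambda_k^+(\mu)}$ be its spectral radius.

A determinant of $k$ solutions of (2) vanishes at collisions, and is multiplied by $(-1)^{k-1}z$ when one point is carried round the ring. Hence the exterior power $\wedge^kM(\tilde\mu)$ is given by the same path integral with a phase attached to each family of paths (Karlin-McGregor [12]). It coincides with $A_k$ when $z=(-1)^{k-1}e^{\mu L}$.

For $V=0$, the operator $A_k$ is normal and $\Lambda_k^+$ equals $\Lambda_k^0=k\mu^2-\pi^2k(k^2-1)/3L^2$. Comparison of kernels gives

$$\Lambda_k(\tilde\mu)\le\Lambda_k^+(\mu)\le T^{-1}\log\|A_k\|\le\Lambda_k^0+kB,\qquad \Lambda_k^+\ge\Lambda_k^0+k\langle V_N\rangle .\tag{8}$$

For the last inequality, Hölder's inequality makes $\Lambda_k^+$ convex in $V$, and averaging $V$ over spatial shifts leaves a function of time alone.

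Let $Z_{k,j}\ge0$ be the weight, at $\mu=0$, of the closed families of $k$ paths with total displacement $jL$. Expansion of the determinant yields

$$P(z,w)=\sum_{k,j}(-1)^{k+(k-1)j}Z_{k,j}\,z^{-j}w^{-k}.\tag{9}$$

The following statement is proved in Appendix A.

**Proposition 1.** *There is a finite convex function $\Phi\ge0$, determined by $\mathbb P$, such that*

$$\limsup\,\max_k\frac{\log(\|A_k\|e^{-\lambda kT})}{LT}\le\Phi(\mu,\lambda)\le\liminf\,\max_{k,j\ {\rm odd}}\frac{\log(Z_{k,j}e^{-\mu jL-\lambda kT})}{LT}.\tag{10}$$

We deduce (6) and (7) wherever the derivatives of $\Phi$ exist. Section III C shows that they exist everywhere.

Put $\Phi_N=L^{-1}\sum_j(\lambda_j-\lambda)_+=L^{-1}\max_k(\Lambda_k-k\lambda)$. By (8), $\lambda_j\le\mu^2+B-\pi^2(j^2-1)/3L^2$, so that

$$\log\prod_j\big(1+e^{T(\lambda_j-\lambda)}\big)=LT\,\Phi_N+O(L).$$

This product dominates $|P(z,e^{\lambda T})|$ and every $|{\rm tr}\wedge^kM|\,e^{-\lambda kT}$. For real $\tilde\mu$ and odd $k$, the trace is the sum of the positive terms $Z_{k,j}e^{-\mu jL}$. Hence (10) gives $\Phi_N\to\Phi$. The analogue of $\Phi_N$ for singular values lies between $\Phi_N$ and the maximum on the left of (10), so it has the same limit. Derivatives of convex functions converge with the functions, which proves (6).

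Next fix $\lambda$ and let $h_N(\tilde\mu)=(LT)^{-1}\log|P(e^{\tilde\mu L},e^{\lambda T})|$. These functions are subharmonic, locally uniformly bounded above, and have period $2\pi/L$ in $\kappa$. For odd $j$, all terms of (9) containing $z^{-j}$ have the same sign. Cauchy's inequality and (10) therefore give $\max_\kappa h_N\to\Phi(\mu,\lambda)$.

We use the compactness theorem for subharmonic functions [13]. Every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic $h$, with $\limsup\sup_Kh_N\le\sup_Kh$ on compact sets $K$. Here $h$ is independent of $\kappa$, hence convex, and it must equal $\Phi$. Thus the mean of $h_N$ over $\kappa$ tends to $\Phi$. By Jensen's formula, this mean is convex in $\mu$ with second derivative $T^{-1}\sum_i\delta_{\mu_i}$. This proves (7).

Finally, let $\Psi(\mu,n)=\inf_\lambda[\Phi(\mu,\lambda)+\lambda n]$, which is convex in $\mu$ and concave in $n$. Since $\Lambda_k$ is concave in $k$, Legendre duality gives $\Lambda_k(\mu)/L\to\Psi$ when $k/L\to n>0$. By (8) and (10), we also have

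$$\Lambda_k^+(\mu)/L\to\Psi(\mu,n),\qquad \Psi_0\le\Psi\le\Psi_0+2Bn .\tag{11}$$

## III. DISPERSION RELATION

On the half-plane $\mathbb H=\{\tilde\mu:\kappa>0\}$, define

$$S(\tilde\mu)=\pi\Psi(\mu,\kappa/\pi),\qquad \lambda=\partial_\kappa S,\qquad\omega=\partial_\mu S .$$

Then $\lambda$ is the temporal exponent at integrated density $\kappa/\pi$, and $\omega=-\pi n_\mu$. Up to the factor $\pi$, this is the identification of densities with wavenumbers made in LPT. The Cauchy-Riemann equation $\partial_\mu\lambda=\partial_\kappa\omega$ expresses the existence of the potential. The other one is modified as follows.

**Theorem 2.** *There is a positive measure $m$ on $\mathbb H$ such that, as distributions,*

$$\partial_\kappa\lambda+\partial_\mu\omega=-\frac{\pi}{4\kappa}\,m .\tag{12}$$

*For almost every $\tilde\mu\in\mathbb H$,*

$$\tilde\lambda=\gamma+\tilde\mu^2+\frac14\int_{\mathbb H}\frac{dm(\zeta)}{(\tilde\mu-\zeta)(\tilde\mu-\bar\zeta)},\tag{13}$$

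*and the total mass is*

$$m(\mathbb H)=\sigma^2 .\tag{14}$$

Formal second-order perturbation theory gives (13), with $m$ replaced by the image of the power spectrum of $V$ under $(q,\Omega)\mapsto\Omega/2q+i|q|/2$, $q\ne0$. We do not use this observation. It suggests reading $m$ as a nonlinear power spectrum and (14) as its Parseval identity.

Throughout the proof, $R=\pi(\Psi-\Psi_0)$, so that $0\le R\le2B\kappa$. The difference $S-R={\rm Im}(\gamma\tilde\mu+\tilde\mu^3/3)$ is harmonic.

### A. Sign of the defect

We choose trigonometric approximants and use the following fact, proved in Appendix B.

**Lemma 1.** *On the strip $|\kappa-\pi(k-1)/L|\le\pi/L$, the function $\Lambda_k(\tilde\mu)-k\mu^2$ is bounded and continuous. The function $\Lambda_k$ is harmonic in the interior.*

On the central line, $\Lambda_k=\Lambda_k^+$. On both edges $z=(-1)^ke^{\mu L}$, so the ordering $\lambda_k\ge\lambda_{k+1}$ gives $\Lambda_k\ge(\Lambda_{k-1}^++\Lambda_{k+1}^+)/2$ there. This is an equality for $V=0$.

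Subtract the case $V=0$ and put $r_k=\Lambda_k^+-\Lambda_k^0$. The Poisson formula for the strip gives

$$r_k(\mu)\ge\int\frac{r_{k-1}(\mu+s)+r_{k+1}(\mu+s)}2\;\frac{L\,ds}{2\pi\cosh(Ls/2)} .\tag{15}$$

The kernel is a probability density of variance $(\pi/L)^2$, the square of the spacing of the points $\kappa_k=\pi k/L$.

Multiply (15) by $\phi(\mu,\kappa_k)$, where $0\le\phi\in C_c^\infty(\mathbb H)$. Sum over $k$, integrate over $\mu$, and transfer the averaging to $\phi$. The averaging changes $\phi$ by $(\pi^2/2L^2)\Delta\phi+O(L^{-3})$. Since $|r_k|\le kB$ and $\pi r_k/L\to R+\gamma\kappa$, we obtain $\iint R\,\Delta\phi\le0$. Thus $R$ is superharmonic.

Let $\nu=-\Delta R\ge0$ and write $b={\rm Im}\,\zeta$. A harmonic function on $\mathbb H$ lying between $0$ and $2B\kappa$ is a multiple of $\kappa$. The Riesz decomposition therefore reads

$$R=c\kappa+\int G(\tilde\mu,\zeta)\,d\nu(\zeta),\qquad G=\frac1{2\pi}\log\left|\frac{\tilde\mu-\bar\zeta}{\tilde\mu-\zeta}\right|,\qquad c\ge0 .\tag{16}$$

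Set $dm=(4b/\pi)\,d\nu$, which is (12). Once we know that $c=0$ and that $m$ is finite, (13) follows by applying $\partial_\kappa+i\partial_\mu$ to (16).

### B. Sum rule

We determine $c$ and the mass of $m$ from the behaviour of $\kappa R(i\kappa)$ at large $\kappa$. It is convenient to use the average

$$\mathcal M_\beta[h]=2\sqrt{\beta/\pi}\int_0^\infty\kappa\,h(i\kappa)\,e^{-\beta\kappa^2}d\kappa ,\qquad\beta\to0 .$$

*Upper bound.* Let $W_N$ be $V_N$ minus its mean over the ring at each time. This subtraction shifts all exponents by $-\langle V_N\rangle$. For periodized squares, the mean ergodic theorem gives $\langle W_N^2\rangle\to\sigma^2$ in probability. We choose an approximating sequence along which this convergence holds.

Let $E_1(t)\ge E_2(t)\ge\dots$ be the eigenvalues of $\partial_x^2+W_N(\cdot,t)$. At $\mu=0$, the instantaneous growth rate of a $k$-volume is at most $\sum_{j\le k}E_j(t)$, as in Ruelle's bounds [14]. Consequently

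$$\Phi_N(0,\lambda+\langle V_N\rangle)\le\frac1{LT}\int_0^T\sum_j(E_j(t)-\lambda)_+\,dt .$$

Integrate against $e^{\beta\lambda}$ and use the Golden-Thompson inequality ${\rm tr}\,e^{\beta(\partial^2+W)}\le{\rm tr}(e^{\beta\partial^2}e^{\beta W})$. Since $\langle W_N\rangle=0$, Fatou's lemma gives

$$\int\Phi(0,\lambda+\gamma)\,e^{\beta\lambda}d\lambda\le\frac{\beta^{-5/2}}{2\sqrt\pi}\Big[1+\frac{\beta^2\sigma^2}2+O(\beta^3)\Big].\tag{17}$$

On the other hand, $\Phi\ge0$, and $\Phi(0,\lambda)\ge\Psi(0,n)-\lambda n$ implies

$$\pi\Phi(0,\gamma-\kappa^2)\ge\tfrac23\kappa^3+R(i\kappa).$$

The cubic term contributes exactly the leading term of (17). What remains is

$$\mathcal M_\beta[R]\le\sigma^2/4+O(\beta).\tag{18}$$

*Lower bound.* Take smooth approximants, $\mu=0$ and $k$ odd. The leading eigenfunction of $A_k$ generates a solution $U$ of $\partial_tU=\Delta U+\mathcal VU$, where $\mathcal V=\sum_iV_N(x_i,t)$. It is positive away from collisions and satisfies $U(T)=e^{T\Lambda_k}U(0)$.

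Let $\varrho$ be a smooth, time-periodic probability density on configurations that vanishes at collisions and satisfies $\partial_t\varrho+\nabla\cdot(\varrho\mathbf v)=0$. With $h=\log(U+\epsilon)$, integration by parts gives

$$\frac d{dt}\int\varrho h=\int\varrho\Big[|\nabla h|^2+(\mathbf v-\nabla\log\varrho)\cdot\nabla h+\frac{\mathcal VU}{U+\epsilon}\Big].$$

The first two terms in the bracket are together at least $-|\mathbf v-\nabla\log\varrho|^2/4$. The cross term $\int\mathbf v\cdot\nabla\varrho$ is the time derivative of $\int\varrho\log\varrho$, so it vanishes over a period. Letting $\epsilon\to0$, we obtain

$$\Lambda_k\ge\frac1T\int_0^Tdt\int\Big[\varrho\mathcal V-|\nabla\sqrt\varrho|^2-\tfrac14\varrho|\mathbf v|^2\Big].\tag{19}$$

For $\varrho$ we take a deformed Fermi sea, a device due to Macke and to March and Young [15]. Fix $n$ large and let

$$Y=x+\xi/n^2,\qquad \xi=f*V_N,\qquad f\in C_c^\infty(\mathbb R^2).$$

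Let $\varrho$ be the normalized squared modulus of the Slater determinant of the orthonormal functions $(Y_x/L)^{1/2}e^{2\pi ijY/L}$, $|j|\le(k-1)/2$. Its one-body density is $kY_x/L$, and each point moves with velocity $-Y_t/Y_x$. As $k/L\to n$, Eq. (19) becomes

$$\Psi(0,n)\ge\mathbb E\Big[nVY_x-\frac{\pi^2n^3}3Y_x^3-n\frac{Y_{xx}^2+Y_t^2}{4Y_x}\Big]=\Psi_0(0,n)+\frac{\mathbb E[V\xi_x-\pi^2\xi_x^2]}n+O(n^{-3}),$$

where now $\xi=f*V$.

We can choose $f$ so that $\xi_x$ is arbitrarily close to $(V-\bar V)/2\pi^2$ in mean square. It suffices to smooth the difference between $V$ and its average over a long horizontal segment. Therefore $\liminf\kappa R(i\kappa)\ge\sigma^2/4$. Together with (18), this gives $\mathcal M_\beta[R]\to\sigma^2/4$.

*Conclusion.* Since $\mathcal M_\beta[\kappa]=1/2\beta$, we must have $c=0$. For fixed $\zeta$, $\kappa G(i\kappa,\zeta)\to b/\pi$ as $\kappa\to\infty$. Moreover,

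$$\kappa G(i\kappa,\zeta)\le\frac\kappa{2\pi}\log\frac{\kappa+b}{|\kappa-b|}.$$

The right side is $b$ times a function of $\kappa/b$ that is bounded apart from an integrable singularity at $1$. Hence $\mathcal M_\beta[G(\cdot,\zeta)]\le Cb$, uniformly in $\beta$ and $\zeta$. Fatou's lemma shows that $\int b\,d\nu$ is finite. Dominated convergence then gives $\pi^{-1}\int b\,d\nu=\sigma^2/4$, which is (14). This proves Theorem 2.

### C. Differentiability

The function $S$ is convex in $\mu$, concave in $\kappa$, and superharmonic. For a finite convex-concave function, the directional derivative at any point splits into a sum $a_1(\delta\mu)+a_2(\delta\kappa)$ [16]. Being a locally uniform limit of rescalings of $S$, this sum is superharmonic. Where $\delta\kappa\neq0$ the term $a_2$ is linear, so the convex function $a_1$ cannot have a corner. Thus $\partial_\mu S$ exists throughout $\mathbb H$.

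Suppose that $S(\mu_0,\cdot)$ were affine on an open interval $I$. The right difference quotients in $\mu$ would be concave on $I$ and the left ones convex, so $\partial_\mu S(\mu_0,\cdot)$ would be affine too. Then

$$S(\mu,\kappa)-S(\mu_0,\kappa)-(\mu-\mu_0)\,\partial_\mu S(\mu_0,\kappa)$$

would be superharmonic and nonnegative on $\mathbb R\times I$, and zero at $\mu=\mu_0$. It would vanish identically, contradicting the quadratic growth in $\mu$ given by (11). Hence $\Psi$ is strictly concave in $n$.

Now let $(p,-n)$ be a subgradient of $\Phi$ at $(\mu,\lambda)$. Then $n\ge0$ maximizes $\Psi(\mu,n)-\lambda n$, and $p$ is a subgradient of $\Psi(\cdot,n)$ at $\mu$. Both are unique, by the two facts just proved and because $\Psi(\cdot,0)=0$. So $\Phi$ is $C^1$, and Theorem 1 is complete. In particular, neither limiting spectrum has atoms.

## IV. SPATIOTEMPORAL EXPONENTS

Let the propagation axis point along $\vec e=(\sin\vartheta,\cos\vartheta)$ in the $(x,t)$ plane, with $\sin\vartheta\ne0$. The tilted space axis is the line $x=v_0t$, where $v_0=-\cot\vartheta$. Take approximants with periods $(L,0)$ and $(v_0T,T)$. A Bloch solution that is periodic along $(v_0T,T)$ has growth rates $(\mu,\lambda)=\eta\vec e$, and $\eta$ is its *spatiotemporal exponent*.

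The function $\hat u=e^{v_0x/2+v_0^2t/4}\,u(x+v_0t,t)$ solves (2) with the sheared pattern $V(x+v_0t,t)$, which is again stationary and ergodic. Formula (A3) of Appendix A shows that the potential of the sheared pattern satisfies

$$\hat\Phi(\mu+v_0/2,\ \lambda+v_0\mu+v_0^2/4)=\Phi(\mu,\lambda).$$

Apply (7) to $\hat u$ at temporal rate $v_0^2/4$, and divide by the length $T/|\sin\vartheta|$ of the tilted period. The number of exponents in $(\eta',\eta'']$ per unit length tends to $n_\eta(\eta')-n_\eta(\eta'')$, where

$$n_\eta=-\frac d{d\eta}\Phi(\eta\vec e)=n_\mu\sin\vartheta+n_\lambda\cos\vartheta .\tag{20}$$

This is the formula proposed in LPT, now established for every angle.

## V. FROM THE DISPERSION RELATION TO DYNAMICAL INVARIANTS

### A. Entropy

The sum of the positive temporal exponents per unit length, at $\mu=0$, tends to $\Phi(0,0)$. Suppose that the ray $\eta\vec e$, $\eta\ge0$, meets the set $\{\Phi=0\}$ at $\eta_*$. This happens for all small $\vartheta$, since $\Phi=0$ when $\lambda\ge\mu^2+B$. As $\Phi$ is nonnegative and $C^1$, we have $n_\eta(\eta_*)=0$, and

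$$-\int_0^{\eta_*}\eta\,dn_\eta=\int_0^{\eta_*}n_\eta\,d\eta=\Phi(0,0).$$

The sum of the positive exponents up to $\eta_*$ is therefore the same in all these frames.

### B. Variance

Since $\int G\,d\mu=\min(\kappa,b)$, Eqs. (14) and (16) give

$$\int_{-\infty}^{\infty}[\Psi(\mu,n)-\Psi_0(\mu,n)]\,d\mu\ \nearrow\ \frac{\sigma^2}4\qquad(n\to\infty).\tag{21}$$

The temporal spectra thus determine the variance of the multipliers.

There is also a rigidity statement. Because $G>0$, the equality $\Psi=\Psi_0$ at a single point with $n>0$ forces $m=0$. This happens if and only if $V$ depends on time alone. By (12), these are also the only patterns for which $\tilde\lambda$ is analytic on all of $\mathbb H$.

### C. Gaps

A gap of the temporal spectrum at density $n>0$ is a jump of $\lambda=\partial_\kappa S$ across the line $\kappa=\pi n$. Test (12) against a function of $\mu$. The term $\partial_\mu^2S$ then gives a continuous function of $\kappa$, so the $\nu$-mass of the line is the integral of the gap width over $\mu$. Hence

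$$\sum_{n>0}n\;{\rm Area}\{(\mu,\lambda):n_\lambda(\mu,\lambda)=n\}\le\frac{\sigma^2}4 .\tag{22}$$

By (14), the difference between the two sides is exactly one quarter of the mass that $m$ carries off the gap lines. Whatever part of the variance is not spent on opening gaps must appear as a violation of the second Cauchy-Riemann equation elsewhere.

## VI. CONCLUSIONS

For scalar reaction-diffusion equations, the entropy potential exists for every bounded stationary ergodic pattern and generates the spectra in all frames. Its existence does not rest on analyticity. One Cauchy-Riemann equation always holds, while the other becomes an inequality whose weighted total defect is the variance of the multipliers.

The proofs rely on the positivity of non-crossing path weights and on node counting. They do not cover systems such as the complex Ginzburg-Landau equation, or map lattices with multipliers of both signs. We have not determined the support of $m$ for mixing patterns, nor shown that $\Phi(0,0)$ equals the Kolmogorov-Sinai entropy density of the nonlinear dynamics.

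## APPENDIX A: THE THERMODYNAMIC LIMIT

We prove Proposition 1 by cutting the torus into boxes in which the paths are nearly straight. The plan follows the variational principle for dimers [17].

### 1. Boxes

Fix $n>0$ and $v\in\mathbb R$. A *box* $Q$ is a translate of $\{0<t<\tau,\ 0<x-vt<\ell\}$, where $\tau\ge2$ and $K=n\ell$ is an integer. Use the coordinate $y=x-vt$. Let $D(t',t)$ propagate $K$ ordered driftless Brownian paths, weighted by $\exp\int V$ and killed on meeting each other or a wall.

By the Cameron-Martin formula, their weight in the original frame, including $e^{-\mu\Delta x-\lambda\Delta t}$ for each path, carries the extra factor

$$\exp\Big[-K(t'-t)\,e(v)-(\mu+v/2)\sum_i\Delta y_i\Big],\qquad e(v)=\lambda+\mu v+v^2/4 .\tag{A1}$$

Call *cells* the intervals of length $1/4n$ centred at $(i-\frac12)/n$. Let $\chi$ be the $L^2$-normalized indicator of their product.

We shall repeatedly *guide* paths. This means confining each one within $1/4n$ of a prescribed broken line, with a bounded number of pieces and bounded slopes, the lines being at least $1/2n$ apart. Over a time $t\ge1$, the resulting kernel from cell to cell is at least $e^{-Ct}$ per path. In particular, $D(t+1,t)\ge e^{-C_0K}\chi\otimes\chi$, with $C_0$ depending only on $n$ and $B$. Define

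$$g(Q)=\log\,(\chi,D(\tau-1,0)\chi)-C_0K,\qquad s(n,v)=\sup_Q\frac{\mathbb E\,g(Q)}{|Q|}.$$

The function $g$ is continuous in $V$, and $|g|\le C|Q|$. If boxes are stacked or placed side by side, the paths confined to them have weight at least $\exp\sum g$. The last unit of time in each box provides the gluing.

We claim that

$$g(Q)/|Q|\to s(n,v)\quad\text{in }L^1(\mathbb P)\quad\text{as }\ell,\tau\to\infty .\tag{A2}$$

Fix a box $Q_0$ and tile the plane with its translates, at an arbitrary offset. Retain the tiles lying well inside $Q$ and guide the paths in the margins. To match the cells, shift all but the two outermost paths by at most $1/2n$ at the beginning, and shift them back at the end. Averaging over the offset gives

$$g(Q)\ge|Q_0|^{-1}\int_Qg(Q_0+p)\,dp-O(\ell+\tau).$$

By the mean ergodic theorem, $\mathbb E(s-g/|Q|)_+\to0$. Since $\mathbb Eg\le s|Q|$, (A2) follows.

We now define

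$$\Phi(\mu,\lambda)=\sup_{n>0,\ v}\,[\,s(n,v)-n\,e(v)\,].\tag{A3}$$

This function is convex. The Dirichlet ground-state energies, for $K$ paths and for one path in a channel of width $1/n$, give

$$-Bn-\pi^2n^3\le s(n,v)\le Bn-\pi^2n^3/3 .$$

Hence $\Phi$ is finite and nonnegative.

### 2. Free end points

For $\ell\ge1$ and $\tau\ge2\ell+1$, we have

$$\log\|D(\tau,0)\|\le g(Q)+C_n\ell^2 ,\tag{A4}$$

where $C_n$ depends only on $n$ and $B$.

To see this, let $\psi$ be the normalized ground state of the $K$ free confined paths, with energy $E\le\pi^2n^2K$. Write their heat kernel as $e^{-Et}\psi(y)\psi(y')q_t(y,y')$. By Weyl's formulas, $q_t$ is an average over a conjugacy class of the heat kernel $p_t$ of the compact group $Sp(K)$, relative to Haar probability measure. The corresponding bi-invariant metric has nonnegative Ricci curvature and diameter $d\le\ell\sqrt K$.

On such a manifold, Wang's Harnack inequality [18] states that

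$$(e^{t\Delta}f)(a)^2\le e^{d^2/2t}\,(e^{t\Delta}f^2)(a')$$

for all points $a,a'$. Integration over $a'$ gives $p_{2t}\le e^{d^2/2t}$. The inequality also gives $\int p_t(a,\cdot)^2/p_t(a',\cdot)\le e^{d^2/2t}$. By Hölder's inequality,

$$1\le p_{2t}(a,a')\int p_t(a,\cdot)^2/p_t(a',\cdot).$$

Thus $|\log q_t|\le K\ell^2/t$.

Consequently, over a time between $\ell$ and $\ell+1$, the kernel of $D$ lies within a factor $e^{\pm C\ell^2}$ of $\psi\otimes\psi$. Comparison with guided paths then gives $(\chi,\psi)^2\ge e^{-C\ell^2}$. Applying these bounds at both ends of the box, we find that $\|D(\tau,0)\|$ and $e^{g(Q)}$ both lie within a factor $e^{\pm C\ell^2}$ of $(\psi,D(\tau-\ell-1,\ell)\psi)$. This proves (A4).

### 3. Lower bound

Choose $n$, $v$ and a box $Q_0$ with odd $K$ that nearly attain (A3). Let $p$ be the largest odd integer with $p\ell\le L$. Place $p$ equally spaced columns of slope $v$ on the ring, each made of $\lfloor T/\tau\rfloor-1$ boxes.

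During the remaining time, guide the paths of each column to the initial cells of the column $p'$ places further on. Here $p'$ is odd and $|p'L/p-vT|\le L/p$. These closed families have $k=pK$ and $j=p'K$ both odd, and $jL=kvT+O(L)$.

The last term of (A1) telescopes along each column. Averaging the construction over translations of the torus, we obtain

$$\log\big(Z_{k,j}e^{-\mu jL-\lambda kT}\big)\ge LT\big[\langle g(Q_0+\cdot)\rangle/|Q_0|-n\,e(v)-o(1)\big].$$

The average tends to $\mathbb E\,g(Q_0)$. This proves the right inequality in (10).

### 4. Upper bound

Below, $C$ depends only on $B,\mu,\lambda$. Choose $\bar n$ with $\pi^2\bar n^2/3\ge B+\mu^2+|\lambda|+2$. By (8), only $k\le\bar nL$ need be considered. Label the paths in a fixed cyclic order, which can only increase the norm.

*Scales.* Let $1/\delta$ be a large integer. Choose an integer $a$ with

$$\delta a\ge|\mu|+\delta^{-1/2}+3,\qquad \delta a\ge C_n\quad\text{for all }n\in\delta\mathbb Z\cap(0,\bar n].$$

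Put $a'=8/\delta^2$, $\theta=\delta/(8aa')$ and $J=\delta^{-1}\theta^{-2}$. Consider the time scales $r_i=r_0J^i$, $0\le i\le J$, where $r_0$ is a large multiple of $aa'/\delta$.

At scale $r=r_i$, divide time into slabs of height $r$, and each slab into rows of height $\tau=r/a'$. Put $\ell=\tau/a$. Divide the base of each row into intervals of length at most $(1-2\delta)\ell$, at most one being shorter. Each is the central part of the base of a box of width $\ell$, whose slope will be chosen later.

For such a base, let $\Delta$ be the maximum of $|g(Q)/|Q|-s(n,v)|$ over the finite set

$$n\in\delta\mathbb Z\cap(0,\bar n],\qquad v\in(\delta/2a)\mathbb Z,\qquad |v|\le\delta^{-1/2}+1 .$$

By (A2), we can fix $r_0$ so that the sum of $\mathbb E\Delta$ over the scales is less than $\delta$. For large $N$, some offset of the nested grids then makes the mean of $\Delta$ over the boxes at most $2\delta$ at every scale. Discarding the incomplete slabs at the two ends of $[0,T]$ costs a factor $e^{O(L)}$.

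*Straightness.* Absorb $\mu$ into a drift of the paths. Let $\mathcal I$ be the sum, over paths and unit time intervals, of the squared oscillation. By Schur's test, an event of probability $\pi_0$ depending only on increments contributes at most $\pi_0e^{CLT}$ to the norm. Gaussian tails therefore allow us to assume $\mathcal I\le CLT$, up to a contribution of norm at most $1$.

Let $X^{(i)}$ be the piecewise linear interpolation of the paths at mesh $r_i$. The velocity differences $\dot X^{(i-1)}-\dot X^{(i)}$ are orthogonal in $L^2$, and their squared norms sum to at most $\mathcal I$. For some $i\ge1$, the squared norm is thus at most $CLT/J$. Fix this scale $r=r_i$.

For each path and slab, let $d$ be the largest deviation of the path from its chord. The Cauchy-Schwarz inequality gives

$$\sum d^2\le2r\,\|\dot X^{(i-1)}-\dot X^{(i)}\|^2+2r_{i-1}\mathcal I\le CrLT/J .$$

Hence at most $C\delta LT/r$ path-slab pairs have $d>\theta r$ or a chord speed above $\delta^{-1/2}$. Call these paths *bad* in that slab. Also call all paths bad in the rows within $\delta r$ of either end of a slab.

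*Confinement.* Two good paths starting in the same interval of a row do not cross anywhere in the slab. Their chord velocities therefore differ by at most $(\ell+4\theta r)/\delta r\le2\ell/\delta r$. Give the box the grid slope nearest to one of these velocities. During the row, each of these paths moves relative to the box by less than

$$2\theta r+\tau\Big(\frac{2\ell}{\delta r}+\frac\delta{2a}\Big)=\delta\ell ,$$

so it stays inside. Declare fewer than $\delta\ell$ further paths bad in each box, so that $n\ell$ remain with $n\in\delta\mathbb Z$. The total time spent by bad paths is at most $C\delta LT$.

*Summation.* Fix the scale, the bad paths, the slopes and the assignment of good paths to boxes. Drop all constraints except confinement and non-collision within each box. Each row is then dominated by a tensor product, whose factors are bounded as follows.

- A bad path contributes at most $e^{C\tau}$.
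- A box with $n=0$ or $n>\bar n$ contributes at most $1$, by (A1) and the ground-state energy.
- Any other box contributes at most $\exp[\,|Q|(\Phi+C\delta+\Delta)]$, by (A1), (A3), (A4) and the choice of $a$.

The boxes may overlap, but their total area is at most $(1+C\delta)LT$.

Because cyclic order is preserved, the assignment in a row is determined by the set of bad paths, the occupation numbers and one cyclic shift. Including the slopes, there are at most $e^{CL}$ choices per row when $r_0$ is large. There are thus at most $e^{\delta LT}$ choices in all. We conclude that

$$\log\|A_k\|-\lambda kT\le LT(\Phi+C\delta)$$

for large $N$, uniformly in $k$. Letting $\delta\to0$ completes the proof.

## APPENDIX B: NODE COUNTING

We prove Lemma 1. It is a form of the reality properties of spectral curves found in [8,9], and the argument is of Sturm type [19].

*Boundedness.* For $V=0$, the exponents are $\mu^2-(\kappa+q)^2$, with $q\in(2\pi/L)\mathbb Z$. Their gaps are unbounded. So there is a level $\lambda_*\ge\mu^2-C$, with $C$ independent of $\tilde\mu$, lying below the first $k$ exponents and at distance greater than $B$ from all of them.

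For $0\le s\le1$, the equation with multiplier $sV$ has no Bloch solution with ${\rm Re}\,\tilde\lambda=\lambda_*$, because the Fourier symbol $\tilde\lambda+i\Omega-(\tilde\mu+iq)^2$ has modulus greater than $B$. The number of exponents above $\lambda_*$ is therefore independent of $s$, and $\lambda_k>\lambda_*$. With (8), this gives boundedness. Continuity follows from that of the nonzero eigenvalues.

*Separation.* We show that, for nonreal $z$, distinct nonzero eigenvalues of $M$ have distinct moduli. Suppose instead that $w\ne w'$ and $|w|=|w'|$. Let $E$ be the real span of the real and imaginary parts of the two Bloch solutions.

The elements of $E$ are real analytic. Indeed, the symbol tends to infinity with $(q,\Omega)$ and $V$ is a trigonometric polynomial, so the Fourier coefficients of the periodic factors decay faster than any exponential. The restriction of $E$ to $t=0$ is four-dimensional, since the pairs $(z,w)$, $(z,w')$ and their conjugates are distinct. Translations by periods act on $E$ as positive scalars times commuting rotations.

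Call a point a *fold* of a solution $\phi$ if $\phi=\phi_x=0\ne\phi_{xx}$ there. The Wronskian of three independent elements of $E$ is nonzero somewhere, so some $\phi\in E$ has a fold. At a fold $\phi_t=\phi_{xx}$, so the map $(\phi,\phi_x)$ has nonzero Jacobian and the fold persists under small perturbations. The rotations return close to the identity on a relatively dense set of periods. Hence $\phi$ has at least $cp^2$ folds in a rectangle of $p\times p$ periods, for some $c>0$ and all large $p$.

Choose the corner of the rectangle so that $\phi$ does not vanish identically on any side. In a finite-dimensional space of analytic functions on a segment, the nonzero elements have a bounded number of zeros, counted with multiplicity. So $\phi$ has $O(p)$ zeros on the boundary. Add to $\phi$ a small multiple of a positive solution, chosen by Sard's theorem so that $0$ is a regular value. The folds persist, and by Rolle's theorem there are still $O(p)$ boundary zeros.

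The nodal set now consists of smooth curves. Wherever one is horizontal, $\phi_t=\phi_{xx}\neq0$, and its graph $t(x)$ satisfies $t''=-1$. Every critical point of $t$ along a nodal curve is thus a strict maximum. There are no closed curves, and each arc contains at most one fold. Every arc ends on the boundary, so there are only $O(p)$ folds. This is a contradiction.

*Harmonicity.* Near any point, the eigenvalues above a fixed modulus are the roots of a polynomial with holomorphic coefficients. Off a discrete set they are holomorphic, with constant multiplicities. For nonreal $z$, their ordering by modulus is then locally constant, by the separation just proved. So $\Lambda_k$ is harmonic there, and the discrete exceptional set is removable by continuity.

The only real values of $z$ inside the strip lie on its central line. There $\wedge^kM=A_k$ is compact and has a strictly positive kernel. By Jentzsch's theorem its leading eigenvalue is simple and strictly dominant, so $\Lambda_k$ is harmonic near this line as well. This proves Lemma 1.
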